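\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\slashed{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the sharp criterion for zero modes]
{A short proof of the sharp criterion for zero modes and of its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
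If $\D\varphi=iA\cdot\varphi$ has a non-trivial solution on a closed spin
manifold of dimension $n\ge3$, then
\[
\|A\|_{L^n}^2\ge \frac{n}{4(n-1)}Y(M,[g]).
\]
Wang and Zhang characterized equality by Killing spinors, and also by
Sasaki--Einstein structures. We give a short proof of the inequality and of both
characterizations under the same hypotheses. The inequality comes from the
ordinary Schr\"odinger--Lichnerowicz formula for the spinor
$|\varphi|^{-1/(n-1)}\varphi$, truncated near the zeros of $\varphi$. In the
equality case one differentiation shows that $\varphi$ is a vacuum, and the
Killing equation and the Sasakian structure follow from this.
\end{abstract}

\maketitle

\section{Introduction}

A zero mode on a Riemannian spin manifold is a solution $\varphi\not\equiv0$ of
\begin{equation}\label{zm}
\D\varphi=iA\cdot\varphi ,
\end{equation}
where $\D$ is the Dirac operator and $A$ is a real vector field. Such solutions
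govern the stability of atoms in magnetic fields \cite{FLL}. Examples on
$\mathbb R^n$ were constructed by Loss--Yau \cite{LY} for $n=3$ and by Dunne--Min
\cite{DM} for odd $n$. Frank--Loss \cite{FL2} proved that these examples minimize
$\|A\|_{L^n}$, and classified the minimizers. Reu\ss{} \cite{Re} extended the
lower bound to closed manifolds, where the Yamabe constant $Y(M,[g])$ takes the
place of the Sobolev constant. Wang--Zhang then determined when the bound is
attained. The purpose of this paper is to give a simpler proof of their main
theorem \cite[Theorem 1.1]{WZ}.

\begin{theorem}\label{main}
Let $(M^n,g)$, $n\ge3$, be a closed connected spin manifold and let $A\in L^n$.
Suppose that $\varphi\not\equiv0$ lies in $L^p$ for some $p>\frac n{n-1}$ and
solves \eqref{zm} in the sense of distributions. Then
\begin{equation}\label{ineq}
\|A\|_{L^n}^2\ge\frac n{4(n-1)}Y(M,[g]).
\end{equation}
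If $A\not\equiv0$, the following are equivalent.
\begin{enumerate}
\item[(i)] Equality holds in \eqref{ineq}.
\item[(ii)] Up to a conformal transformation, $\varphi$ is a non-parallel real
Killing spinor.
\item[(iii)] Up to a conformal transformation, $(M,g)$ is Sasaki--Einstein, $A$
is a constant multiple of the Reeb field, and $\varphi$ is a vacuum
(Definition \ref{vac}).
\end{enumerate}
\end{theorem}

The condition $A\not\equiv0$ is built into the normalization used in \cite{WZ}.
It is needed, as a parallel spinor on a flat torus shows.

The earlier proofs of \eqref{ineq} descend from Hijazi's inequality \cite{Hi},
and have to cope with the zeros of $\varphi$ and the low regularity of $A$.
Frank--Loss and Reu\ss{} establish a weighted integral identity involving
$(|\varphi|^2+\eps^2)^{1/2}$. To study equality, they follow its remainder terms
as $\eps\to0$. For smooth $A$, Branding--Ginoux--Habib \cite{BGH} shorten this
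argument by working in the metrics $(|\varphi|^2+\eps^2)^{2/(n-1)}g$, and they
also derive a Sasaki--Einstein structure from equality. Wang--Zhang use instead a
family of weighted eigenvalue problems, pass to a metric defined by a first
eigenfunction, and argue by contradiction; see \cite{Zh} for manifolds with
boundary.

For the equality case, Wang--Zhang split $\varphi$ into two Killing spinors by a
theorem of Lichnerowicz \cite{Li}. They show that the summands are orthogonal,
that each is a zero mode and a vacuum, and hence that one of them vanishes. To
return from (iii) to (i), they lift to the universal cover and use the existence
theorem for Killing spinors of Kim--Friedrich \cite{KF}.

Our proof replaces these arguments by three computations.

\begin{enumerate}
\item We apply the unweighted Schr\"odinger--Lichnerowicz formula, in the given
metric, to $\max\{|\varphi|,\eps\}^{-1/(n-1)}\varphi$. Together with a pointwise
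Cauchy--Schwarz inequality, this gives \eqref{ineq}. There is no auxiliary metric
or eigenvalue problem, and no remainder term has to be kept for the equality
case.
\item If equality holds, $\varphi$ and $\D\varphi$ are both twistor spinors in a
suitable conformal metric. Differentiating \eqref{zm} then gives the vacuum
equation directly, and linear algebra turns it into the Killing equation. Thus
$\varphi$ is never decomposed.
\item Differentiating the vacuum equation gives one identity, \eqref{key} below,
which is used in both directions. It yields the Sasakian condition, and with the
divergence theorem it yields (iii)$\Rightarrow$(i) on $M$ itself.
\end{enumerate}
In addition, a comparison of Fredholm indices replaces the duality argument for
regularity in \cite{FL1,WZ}. The results used without proof are the classical
facts stated in Sections \ref{sec2} and \ref{sec4} and in the Appendix.

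Several ingredients are borrowed. The test function $|\varphi|^{(n-2)/(n-1)}$
appears in the proof of Hijazi's inequality by Calderbank--Gauduchon--Herzlich
\cite{CGH}. Proposition \ref{prop} is, in regularized form, the central estimate
of \cite{FL2,Re}, and the exponent $\frac n{n-1}$ in its proof is taken from
there; what we simplify is its derivation. Step 1 in Theorem \ref{rigid} is
Friedrich's argument \cite{Fr}. Obtaining a Sasakian structure by differentiating
a spinor equation goes back to Friedrich--Kath \cite{FK} and is also the method
of \cite{WZ}. The uniqueness of the vacuum is standard and is used in
\cite{FL1,FL2,WZ}. Lemma \ref{lemvac}(2) is a form of the known relation between
Sasakian structures and $\mathrm{spin}^c$ Killing spinors \cite{Mo,GS}. The index
comparison is a standard device of elliptic theory.

\medskip
\noindent{\it Organization of the rest of the paper.} Section \ref{sec2} fixes
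notation and recalls the background. Section \ref{sec3} proves \eqref{ineq} and
selects a conformal metric in the case of equality. Section \ref{sec4} proves the
equivalence of (i), (ii) and (iii). The regularity lemma is proved in the
Appendix.

\section{The zero mode equation}\label{sec2}

\subsection{Spin manifolds and the Dirac operator}
The facts in this subsection and the next can be found in \cite{Gi}. The spinor
bundle $\Sigma M$ has complex rank $2^{[n/2]}$. Clifford multiplication by real
vectors is skew-Hermitian and satisfies $X\cdot Y+Y\cdot X=-2g(X,Y)$, so that
\begin{equation}\label{iso}
\re\langle X\cdot\varphi,Y\cdot\varphi\rangle=g(X,Y)|\varphi|^2
\qquad\text{for real }X,Y.
\end{equation}
We identify vectors with one-forms. Clifford multiplication and $g$ are extended
to complex vectors by complex linearity in each argument.

In an orthonormal frame, $\D=\sum_je_j\cdot\nabla_{e_j}$. The twistor operator
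$P_X\chi=\nabla_X\chi+\frac1nX\cdot\D\chi$ satisfies
\begin{equation}\label{CS}
|\nabla\chi|^2-\tfrac1n|\D\chi|^2=|P\chi|^2\ge0 .
\end{equation}
The Schr\"odinger--Lichnerowicz formula reads $\D^2=-\Delta+\R/4$, where
$\Delta=-\nabla^*\nabla$ and $\R$ is the scalar curvature. By integration and
density,
\begin{equation}\label{SL}
\int_M\Big(|\nabla\chi|^2-|\D\chi|^2+\frac{\R}4|\chi|^2\Big)=0
\qquad\text{for all }\chi\in W^{1,2}.
\end{equation}
A real Killing spinor is a solution $\varphi\not\equiv0$ of
$\nabla_X\varphi=bX\cdot\varphi$ with a constant $b\in\mathbb R$. It has constant
length and satisfies $\D\varphi=-nb\varphi$, and its existence forces
$\Ric=4b^2(n-1)g$.

\subsection{Conformal invariance}
Let $h>0$ be smooth. With the usual isometric identification of spinor bundles,
the triple
\begin{equation}\label{conf}
\tilde g=h^{\frac4{n-2}}g,\qquad
\tilde\varphi=h^{-\frac{n-1}{n-2}}\varphi,\qquad
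\tilde A=h^{-\frac4{n-2}}A
\end{equation}
solves \eqref{zm} whenever $(g,\varphi,A)$ does. Since
$|\tilde A|_{\tilde g}=h^{-2/(n-2)}|A|_g$, the $L^n$-norm of the vector field is
unchanged. A property holds \emph{up to a conformal transformation} if it holds
for one of the triples \eqref{conf}.

\subsection{The Yamabe invariant}
Write $2^*=\frac{2n}{n-2}$ and
\[
E(u)=\int_M\Big(\frac{4(n-1)}{n-2}|\nabla u|^2+\R u^2\Big),\qquad
Y=Y(M,[g])=\inf_{0\not\equiv u\in W^{1,2}}\frac{E(u)}{\|u\|_{L^{2^*}}^2}.
\]
The number $Y$ depends only on the conformal class. We need two classical
results.
\begin{enumerate}
\item[(Y1)] If $u\ge0$ attains the infimum, then $u$ is smooth and positive, and
the metric $u^{4/(n-2)}g$ has constant scalar curvature
$Y\|u\|_{L^{2^*}}^{-4/(n-2)}$. See \cite{Tr} and \cite[Section 4]{LP}.
\item[(Y2)] If $\Ric=(n-1)g$, then $Y=n(n-1)\Vol(M,g)^{2/n}$. This follows from
Obata's theorem \cite{Ob} and the solution of the Yamabe problem \cite{LP}.
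\end{enumerate}
As in \cite{WZ}, (Y2) serves only to show that (ii) and (iii) imply equality.

\section{A rescaled spinor}\label{sec3}

\begin{proposition}\label{prop}
Let $A\in L^n$, and let $\varphi\in W^{1,2}$ satisfy
$|\D\varphi|\le|A||\varphi|$. Then $u=|\varphi|^{\frac{n-2}{n-1}}$ belongs to
$W^{1,2}$ and
\begin{equation}\label{scalar}
E(u)\le\frac{4(n-1)}n\int_M|A|^2u^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $\eps>0$ put
\[
\rho=\max\{|\varphi|,\eps\}\in W^{1,2},\qquad Z=\nabla\log\rho,\qquad
\beta=\re\langle\D\varphi,Z\cdot\varphi\rangle .
\]
We have $\nabla\rho=0$ a.e.\ on $\{|\varphi|\le\eps\}$, and $\rho=|\varphi|$
elsewhere. Hence
\[
\re\langle\nabla_Z\varphi,\varphi\rangle=|Z|^2|\varphi|^2=|\nabla\rho|^2
\quad\text{a.e.}
\]
For $t>0$ the product rule gives
$\nabla(\rho^{-t}\varphi)=\rho^{-t}(\nabla\varphi-tZ\otimes\varphi)$. Therefore
$\rho^{-t}\varphi\in W^{1,2}$ and
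\begin{align*}
\rho^{2t}|\nabla(\rho^{-t}\varphi)|^2&=|\nabla\varphi|^2+(t^2-2t)|\nabla\rho|^2,\\
\rho^{2t}|\D(\rho^{-t}\varphi)|^2&=|\D\varphi|^2-2t\beta+t^2|\nabla\rho|^2.
\end{align*}
We use these formulas for two values of $t$. For $t=\frac n{n-1}$, inequality
\eqref{CS} applied to $\rho^{-t}\varphi$ becomes
\[
|\nabla\varphi|^2+\frac{2\beta}{n-1}\ge\frac1n|\D\varphi|^2+\frac n{n-1}|\nabla\rho|^2 .
\]
For $t=\frac1{n-1}$ and $\chi_\eps=\rho^{-\frac1{n-1}}\varphi$ we then get
\begin{align*}
\rho^{\frac2{n-1}}\big(|\nabla\chi_\eps|^2-|\D\chi_\eps|^2\big)
&=|\nabla\varphi|^2+\frac{2\beta}{n-1}-\frac2{n-1}|\nabla\rho|^2-|\D\varphi|^2\\
&\ge\frac{n-2}{n-1}|\nabla\rho|^2-\frac{n-1}n|A|^2|\varphi|^2 .
\end{align*}
Insert this into \eqref{SL} for $\chi_\eps$. With
$u_\eps=\rho^{\frac{n-2}{n-1}}$, the result is
\[
\int_M\Big(\frac{4(n-1)}{n-2}|\nabla u_\eps|^2+\R|\chi_\eps|^2\Big)
\le\frac{4(n-1)}n\int_M|A|^2|\chi_\eps|^2 .
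\]
As $\eps\downarrow0$, we have $u_\eps\to u$ uniformly and $|\chi_\eps|\uparrow u$
pointwise. Moreover $u\in L^{2^*}$ by the Sobolev embedding for $\varphi$, so
$|A|u\in L^2$. Hence $u_\eps$ is bounded in $W^{1,2}$ and converges weakly to
$u$. Lower semicontinuity and dominated convergence give \eqref{scalar}.
\end{proof}

\begin{theorem}\label{thmineq}
Under the hypotheses of Theorem \ref{main}, inequality \eqref{ineq} holds. If
equality holds and $A\not\equiv0$, then, up to a conformal transformation and a
constant factor in $\varphi$,
\begin{equation}\label{normal}
|\varphi|=1,\qquad |A|=\frac n2,\qquad \R=n(n-1).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{reg}, $\varphi\in W^{1,2}$. Proposition \ref{prop} and H\"older's
inequality give
\[
Y\|u\|_{L^{2^*}}^2\le E(u)\le\frac{4(n-1)}n\int_M|A|^2u^2
\le\frac{4(n-1)}n\|A\|_{L^n}^2\|u\|_{L^{2^*}}^2 .
\]
Since $u\not\equiv0$, this proves \eqref{ineq}.

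Suppose that equality holds and $A\not\equiv0$. Then $Y>0$, and we multiply
$\varphi$ by a constant so that $\|u\|_{L^{2^*}}^{4/(n-2)}=\frac{Y}{n(n-1)}$. The
first inequality in the chain is an equality. By (Y1), $u$ is smooth and positive
and $u^{4/(n-2)}g$ has scalar curvature $n(n-1)$. Equality in H\"older's
inequality gives
\[
|A|^2=\|A\|_{L^n}^2\Big(\frac u{\|u\|_{L^{2^*}}}\Big)^{\frac4{n-2}}
=\frac{n^2}4\,u^{\frac4{n-2}} .
\]
So \eqref{conf} with $h=u$ yields \eqref{normal}.
\end{proof}

\begin{remark}
The same proof of \eqref{ineq} works with $iA\cdot$ replaced by any $L^n$
endomorphism field of $\Sigma M$, measured in the operator norm. When $Y>0$,
\eqref{scalar} also shows that
$\inf_v E(v)/\int_M|A|^2v^2\le\frac{4(n-1)}n$. This is the refinement of
\eqref{ineq} stated in \cite{WZ} in terms of the invariant $Y([g,A])$.
\end{remark}

\section{Zero modes and Sasaki--Einstein manifolds}\label{sec4}

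An almost contact metric structure $(g,\xi,\eta,\Phi)$ consists of a unit vector
field $\xi$, its dual form $\eta$, and an endomorphism $\Phi$ of $TM$ which
annihilates $\xi$ and restricts to an orthogonal complex structure on
$\xi^\perp$. In particular $\Phi$ is skew-symmetric and $n=2m+1$ is odd. The
structure is Sasakian, with Reeb field $\xi$, if
\begin{equation}\label{sas}
(\nabla_X\Phi)Y=g(X,Y)\xi-\eta(Y)X\qquad\text{for all vectors }X,Y.
\end{equation}
In that case $\Phi=-\nabla\xi$ and $\Ric(\xi,\xi)=n-1$; see \cite{BG}. Hence a
Sasaki--Einstein metric has $\Ric=(n-1)g$. The following notion is that of
\cite{WZ}, stated for any almost contact metric structure.

\begin{definition}\label{vac}
A \emph{vacuum} is a nowhere vanishing spinor field $\varphi$ with
$(\Phi X+iX)\cdot\varphi=0$ for all $X\perp\xi$.
\end{definition}

\begin{lemma}\label{lemvac}
Let $(g,\xi,\eta,\Phi)$ be an almost contact metric structure with
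$\Phi=-\nabla\xi$, and let $\varphi$ be a smooth vacuum.
\begin{enumerate}
\item There is a constant $s\in\{1,-1\}$ with $i\xi\cdot\varphi=s\varphi$.
\item The structure is Sasakian if and only if there is a complex one-form
$\theta$ such that
\begin{equation}\label{theta}
\nabla_X\varphi+\frac s2X\cdot\varphi=\theta(X)\varphi\qquad\text{for all }X.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a point, take an orthonormal basis $e_1,\Phi e_1,\dots,e_m,\Phi e_m$ of
$\xi^\perp$. The operators $\omega_j=-i\,e_j\cdot\Phi e_j\,\cdot$ are commuting
involutions, and the vacuum equation says that a spinor is fixed by all of them.
Multiplication by $e_j$ anticommutes with $\omega_j$ and commutes with the other
$\omega_k$. So the $2^m$ joint eigenspaces have the same dimension, and this
dimension is one because $\Sigma M$ has rank $2^m$. Thus the vacuum equation
defines the line $\mathbb C\varphi$. The involution $i\xi\cdot$ commutes with
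every $\omega_j$, so it acts on this line by a sign. The sign is constant since
$M$ is connected.

(2) Put $Q_Y=\Phi Y+iY-s\eta(Y)$, where the last term acts as a scalar. By (1),
$Q_Y\cdot\varphi=0$ for every vector $Y$. Differentiating this, and anticommuting
$Q_Y$ with $X$, we find respectively
\begin{align*}
Q_Y\cdot\nabla_X\varphi&=-\big[(\nabla_X\Phi)Y+s\,g(\Phi X,Y)\big]\cdot\varphi,\\
\frac s2\,Q_Y\cdot X\cdot\varphi
&=-\big[s\,g(\Phi Y,X)+is\,g(X,Y)+\eta(Y)X\big]\cdot\varphi .
\end{align*}
Since $\Phi$ is skew-symmetric and $is\varphi=-\xi\cdot\varphi$, their sum is
\begin{equation}\label{key}
Q_Y\cdot\Big(\nabla_X\varphi+\frac s2X\cdot\varphi\Big)
=\big[g(X,Y)\xi-\eta(Y)X-(\nabla_X\Phi)Y\big]\cdot\varphi .
\end{equation}
The bracket is a real vector. By \eqref{iso}, the right side vanishes for all
$X,Y$ exactly when \eqref{sas} holds. By the proof of (1), the common kernel of
the $Q_Y$ is $\mathbb C\varphi$. So the left side vanishes for all $X,Y$ exactly
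when \eqref{theta} holds.
\end{proof}

\begin{theorem}\label{rigid}
In Theorem \ref{main}, {\rm(i)} implies {\rm(ii)} and {\rm(iii)}.
\end{theorem}

\begin{proof}
By Theorem \ref{thmineq} we may assume \eqref{normal}. Put $\xi=\frac2nA$ and
$\psi=\frac2n\D\varphi=i\xi\cdot\varphi$.

\emph{Step 1: $\varphi$ and $\psi$ are twistor spinors.} Since $\R=n(n-1)$,
formulas \eqref{CS} and \eqref{SL} give
\[
q(\chi):=\int_M\Big(|\D\chi|^2-\frac{n^2}4|\chi|^2\Big)
=\frac n{n-1}\int_M|P\chi|^2\ge0\qquad\text{for }\chi\in W^{1,2}.
\]
As $|\D\varphi|=\frac n2|\varphi|$, we have $q(\varphi)=0$. Thus $\varphi$
minimizes $q$, so it solves $\D^2\varphi=\frac{n^2}4\varphi$ weakly and is
smooth. Then $\psi$ is smooth, and so is $\xi$, because
$g(\xi,X)=\re\langle\psi,iX\cdot\varphi\rangle$. From $\D\psi=\frac n2\varphi$ and
$|\psi|=|\varphi|$ we get $q(\psi)=0$ as well. Hence $P\varphi=P\psi=0$, that is,
\begin{equation}\label{system}
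\nabla_X\varphi=-\tfrac12X\cdot\psi,\qquad \nabla_X\psi=-\tfrac12X\cdot\varphi .
\end{equation}

\emph{Step 2: $\varphi$ is a vacuum.} Put $\Phi=-\nabla\xi$ and
$\eta=g(\xi,\cdot)$. Differentiating $\psi=i\xi\cdot\varphi$ and using
\eqref{system} gives
\[
-\tfrac12X\cdot\varphi=-i\,\Phi X\cdot\varphi+\tfrac12\,\xi\cdot X\cdot\xi\cdot\varphi .
\]
Since $\xi\cdot X\cdot\xi=X-2\eta(X)\xi$, this reads
\begin{equation}\label{vaceq}
\Phi X\cdot\varphi=-i\big(X-\eta(X)\xi\big)\cdot\varphi .
\end{equation}
By \eqref{iso}, it follows that $\Phi\xi=0$ and that $|\Phi X|=|X|$ for
$X\perp\xi$. Also $\Phi$ takes values in $\xi^\perp$, because $|\xi|=1$. For
$X\perp\xi$, applying \eqref{vaceq} twice gives
$\Phi^2X\cdot\varphi=-X\cdot\varphi$, so $\Phi^2X=-X$. Therefore
$(g,\xi,\eta,\Phi)$ is an almost contact metric structure, and \eqref{vaceq} says
that $\varphi$ is a vacuum.

\emph{Step 3: conclusion.} By Lemma \ref{lemvac}(1), $\psi=s\varphi$. Then
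\eqref{system} becomes $\nabla_X\varphi=-\frac s2X\cdot\varphi$, which is (ii).
In particular $g$ is Einstein. The same equation is \eqref{theta} with
$\theta=0$, so the structure is Sasakian. Since $A=\frac n2\xi$, this proves
(iii).
\end{proof}

\begin{theorem}\label{converse}
In Theorem \ref{main}, each of {\rm(ii)} and {\rm(iii)} implies {\rm(i)}.
\end{theorem}

\begin{proof}
It suffices to show that, up to a conformal transformation, $\Ric=(n-1)g$ and
$|A|=\frac n2$. Indeed, (Y2) then gives
\[
\|A\|_{L^n}^2=\frac{n^2}4\Vol(M,g)^{\frac2n}=\frac n{4(n-1)}Y(M,[g]).
\]

In case (ii), scale the metric so that $b=\pm\frac12$. Then $\Ric=(n-1)g$ and
$|A||\varphi|=|\D\varphi|=\frac n2|\varphi|$, as required.

In case (iii) we already have $\Ric=(n-1)g$. Write $A=(\frac n2+\kappa)\xi$ with
a real constant $\kappa$; we must show that $\kappa=0$. By elliptic regularity
$\varphi$ is smooth. Lemma \ref{lemvac} gives
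$\D\varphi=s(\frac n2+\kappa)\varphi$, and also \eqref{theta}. The form $\theta$
is smooth because $\varphi$ has no zeros. Contracting \eqref{theta} with Clifford
multiplication gives $\theta\cdot\varphi=s\kappa\varphi$. Multiplying once more
by $\theta$ gives $g(\theta,\theta)=-\kappa^2$. Differentiating \eqref{theta}, we
therefore obtain
\[
\Delta\varphi=(\dv\theta)\varphi+\sum_j\Big(\theta(e_j)-\frac s2e_j\Big)^2\cdot\varphi
=\Big(\dv\theta-\kappa^2-\kappa-\frac n4\Big)\varphi .
\]
On the other hand, the Schr\"odinger--Lichnerowicz formula gives
\[
\Delta\varphi=\Big(\frac{n(n-1)}4-\Big(\frac n2+\kappa\Big)^2\Big)\varphi
=\Big(-\kappa^2-n\kappa-\frac n4\Big)\varphi .
\]
Hence $\dv\theta=-(n-1)\kappa$, and integration over $M$ shows that $\kappa=0$.
\end{proof}

Theorems \ref{thmineq}, \ref{rigid} and \ref{converse} together prove Theorem
\ref{main}.

\appendix
\section{The regularity}

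We use the $L^r$ theory of the formally self-adjoint elliptic operator $\D$ on a
closed manifold \cite[Chapter 13]{Ta}. For $1<r<\infty$, the map
$\D:W^{1,r}\to L^r$ is Fredholm of index zero, and a distribution $\varphi$ with
$\D\varphi\in L^r$ lies in $W^{1,r}$.

\begin{lemma}\label{reg}
Let $n\ge3$, $A\in L^n$ and $p>\frac n{n-1}$. Every solution $\varphi\in L^p$ of
\eqref{zm} belongs to $W^{1,2}$.
\end{lemma}

\begin{proof}
Since $\frac1p+\frac1n<1$, H\"older's inequality gives $A\cdot\varphi\in L^r$ for
some $r\in(1,2)$. Hence $\varphi\in W^{1,r}$.

For $1<t<n$, multiplication by $A$ maps $W^{1,t}$ to $L^t$ with norm at most
$C_t\|A\|_{L^n}$. This map is compact for smooth $A$ by Rellich's theorem, and so
for every $A\in L^n$ by approximation. Thus $T_t=\D-iA\,\cdot:W^{1,t}\to L^t$ is
Fredholm of index zero. Since $L^2$ is dense in $L^r$ and $\coker T_r$ has finite
dimension, the natural map $\coker T_2\to\coker T_r$ is onto. Therefore
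\[
\dim\ker T_r=\dim\coker T_r\le\dim\coker T_2=\dim\ker T_2 .
\]
As $\ker T_2\subset\ker T_r$, the two kernels coincide, and $\varphi\in W^{1,2}$.
\end{proof}

\end{document}
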